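\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\df}{def}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\title{Approximating graph hyperbolicity within a factor close to two in almost quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we consider how accurately the Gromov hyperbolicity $\delta(G)$ of an $n$-vertex graph $G$ can be estimated in about the time needed to read its distance matrix. Chalopin, Chepoi, Dragan, Ducoffe, Mohammed, and Vax\`es computed a number between $\delta(G)$ and $8\delta(G)+1$ in $O(n^2)$ time. We first lower this to $4\delta(G)+1$ in the same time. Our main result is that, for every $k$ and $\eps$, a number between $\delta(G)$ and $(2+\eps)\delta(G)+k$ can be computed in $O(k\eps^{-1}n^{2+1/k})$ time. Earlier subcubic algorithms with a factor close to 2 rely on fast matrix multiplication. Ours are deterministic and combinatorial.

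We also give a factor 4 approximation, with no additive term, for arbitrary $n$-point metric spaces in $O(n^2\log n)$ time. Finally, we show that the hyperbolicity of a graph with $m$ edges can be computed exactly in $O((\delta(G)+1)n^2m)$ time.
\end{abstract}

\maketitle

\section{Introduction}

Gromov hyperbolicity is a standard way to quantify the negative curvature of a network. It governs the concentration of traffic in a small core \cite{CDV} and the distortion of embeddings into hyperbolic space \cite{VS}. Since its definition involves all quadruplets of points, on large inputs one usually settles for an estimate. This paper is about the estimates that can be obtained in quadratic or almost quadratic time.

Four points of a metric space $(X,d)$ can be split into two pairs in three ways, and each splitting gives a sum of two distances. The \emph{hyperbolicity} $\delta(X)$ is half the supremum, over all quadruplets, of the gap between the largest and the second largest sum \cite{Gr}. A graph is regarded as a metric space through its shortest-path distance. If only the quadruplets containing a fixed basepoint $w$ are used, one gets the \emph{pointed hyperbolicity} $\delta_w(X)$, which lies between $\delta(X)/2$ and $\delta(X)$.

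\subsection*{Related work.}
Let $\omega$ be the exponent of matrix multiplication. Fournier, Ismail, and Vigneron \cite{FIV} expressed $\delta_w$ through a $(\max,\min)$-product. This yields a 2-approximation of $\delta$ in $n^{(3+\omega)/2+o(1)}$ time and the exact value in $n^{(5+\omega)/2+o(1)}$ time. Duan \cite{Du} obtained the factors $2+\eps$ and $1+\eps$ in $\eps^{-1}n^{\omega+o(1)}$ and $\eps^{-1}n^{\omega+1+o(1)}$ time, respectively. The recent bound $\omega\le 9/4$ \cite{OAI,Li} brings the exponent of his $(2+\eps)$-approximation down to $2.25$.\footnote{The preprint \cite{Sun} appears to claim that $\omega=2$; we have not verified it. Duan's algorithm would then run in $n^{2+o(1)}$ time for fixed $\eps$. This would not imply the $O(n^2)$ and $O(n^2\log n)$ bounds proved here.} Under the Strong Exponential Time Hypothesis, exact computation needs essentially quadratic time even on sparse graphs \cite{BCH}. See \cite{Fl} for parameterized algorithms and \cite{CNV} for practical ones.

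Much weaker guarantees were known in quadratic time. For general metric spaces, Gromov's approximating tree gives the factor $2\log_2 n$ \cite{FIV}. For unweighted graphs given by their distance matrix, Chalopin, Chepoi, Papasoglu, and Pecatte \cite{CCPP} obtained a large constant factor. The work closest to ours is that of Chalopin, Chepoi, Dragan, Ducoffe, Mohammed, and Vax\`es \cite{CCDDMV}. They associate with a BFS-tree a parameter $\rho$, the rooted insize, compute it in $O(n^2)$ time, and prove that $\delta\le 2\rho+1\le 8\delta+1$. They show that the factor 8 is tight for this parameter, and they point out that their method does not cover weighted graphs. We know of no later improvement.

\subsection*{Our contribution.}
Given the distance matrix, we compute a number $\widehat\delta\ge\delta$ with the following guarantees. Here $0<\eps\le 1$, and $k$ is an integer with $1\le k\le\log_2 n$.

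\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Input & Upper bound on $\widehat\delta$ & Time & Reference\\
\hline
graph & $8\delta+1$ & $O(n^2)$ & \cite{CCDDMV}\\
metric space & $(2+\eps)\delta$ & $\eps^{-1}n^{\omega+o(1)}$ & \cite{Du}\\
\hline
graph & $4\delta+1$ & $O(n^2)$ & Theorem \ref{th:detour}\\
metric space & $4\delta$ & $O(n^2\log n)$ & Theorem \ref{th:metric}\\
graph & $(2+\eps)\delta+k$ & $O(k\eps^{-1}n^{2+1/k})$ & Theorem \ref{th:main}\\
graph & $(2+\eps)\delta+\log_2 n$ & $O(\eps^{-1}n^{2}\log n)$ & Theorem \ref{th:main}\\
\hline
\end{tabular}
\end{center}

Theorem \ref{th:main} is the main result. It shows that the factor $2+\eps$, up to an additive constant, is attainable with any exponent larger than 2. With a larger additive constant and polylogarithmic overhead, this remains true when only the adjacency lists are given (Proposition \ref{prop:lists}). The same algorithm computes $\delta_w$ exactly in $O((\delta_w+1)nm)$ time. This gives an exact algorithm for $\delta$ that benefits from sparsity (Theorem \ref{th:exact}); the lack of such an algorithm was noted in \cite{CCDDMV}. We do not know whether a factor smaller than 4 with a constant additive term is possible in $O(n^2)$ time.

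Several ingredients come from earlier work. Theorem \ref{th:detour} keeps the scheme of \cite{CCDDMV}, namely one BFS-tree and one test per pair of vertices, and changes the quantity being tested. Theorem \ref{th:metric} adapts to the $(\max,\min)$ setting the nearest-neighbor lists and pivots used for small-stretch distances by Cohen and Zwick \cite{CZ} and by Baswana and Kavitha \cite{BK}; see \cite{CLKR} for related results on paths with two edges. Theorem \ref{th:main} uses the alternation between the two ends of a path introduced by Dor, Halperin, and Zwick \cite{DHZ}, together with the greedy clustering used by Knudsen \cite{Kn}. In contrast to a distance computation, we have to optimize two Gromov products simultaneously. The new geometric ingredient is Lemma \ref{lm:window}: along the geodesics of a suitable extremal triplet, one of the two products is confined to two known intervals of length $O(\delta+1)$. Hence it can be guessed, up to rounding, among few values.

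\section{Gromov products and pointed hyperbolicity}

Graphs are connected, undirected, and unweighted. In algorithmic statements they have $n\ge2$ vertices and $m$ edges. We work in the word-RAM model; for general metric spaces we assume that distances can be added, subtracted, halved, and compared in constant time. The notation $\widetilde O$ hides polylogarithmic factors.

Let $(X,d)$ be a metric space with a fixed basepoint $w$. Write $I(x,y):=\{p: d(x,p)+d(p,y)=d(x,y)\}$ and $h(x):=d(w,x)$. The \emph{Gromov product} of $x$ and $y$ is
\[(x|y):=\half\big(h(x)+h(y)-d(x,y)\big).\]
By the triangle inequality, $0\le (x|y)\le\min\{h(x),h(y)\}$, and replacing $x$ by $x'$ changes $(x|y)$ by at most $d(x,x')$. In a graph, all Gromov products belong to $\half\Z$. The pointed hyperbolicity $\delta_w=\delta_w(X)$ is the least element of $[0,\infty]$ such that
\begin{equation}\label{eq:hyp}
(x|y)\ge\min\{(x|z),(z|y)\}-\delta_w\qquad\text{for all }x,y,z\in X,
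\end{equation}
and $\delta=\delta(X)$ is the supremum of $\delta_w$ over all basepoints.

\begin{proposition}[Gromov \cite{Gr}]\label{prop:base}
For every basepoint $w$, $\delta_w\le\delta\le2\delta_w$.
\end{proposition}

\section{Auxiliary results}

We will measure the loss of Gromov product along a path by the \emph{detour}
\[\ell(u,v):=h(u)-(u|v)=\half\big(d(u,v)+h(u)-h(v)\big).\]

\begin{lemma}\label{lm:detour}
For all points $u,v,z$ of a metric space,
\begin{enumerate}[(1)]
\item $\ell(u,v)\ge0$, with equality if $u\in I(w,v)$, and $\ell(u,v)+\ell(v,u)=d(u,v)$;
\item $\ell(z,v)\le\ell(z,u)+\ell(u,v)$, with equality if $u\in I(z,v)$;
\item $(z|v)\ge(z|u)-\ell(u,v)$, with equality if $u\in I(z,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is immediate. After the terms in $h$ are cancelled, (2) becomes the triangle inequality for $d$. Subtracting both sides of (2) from $h(z)$ gives (3).
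\end{proof}

In particular, $(z|\cdot)$ does not increase along a geodesic starting at $z$. The next lemma is a form of the well-known thinness of geodesic triangles.

\begin{lemma}\label{lm:convex}
If $p\in I(r,s)$, then $(o|p)\le\max\{(o|r),(o|s)\}+2\delta_w$ for every point $o$.
\end{lemma}

\begin{proof}
We have $(r|p)+(p|s)=h(p)+(r|s)$. By \eqref{eq:hyp}, one of the two terms on the left is at most $(r|s)+\delta_w$. So the other one, say $(r|p)$, is at least $h(p)-\delta_w\ge(o|p)-\delta_w$. Then $(o|r)\ge\min\{(o|p),(p|r)\}-\delta_w\ge(o|p)-2\delta_w$.
\end{proof}

Call a triplet $(x,y,z)$ of vertices of a finite graph \emph{critical} if both $(z|x)$ and $(z|y)$ lie in $[t,t+\half]$, where $t:=(x|y)+\delta_w$. This notion is symmetric in $x$ and $y$.

\begin{lemma}\label{lm:critical}
Every finite graph has a critical triplet.
\end{lemma}

\begin{proof}
Choose $x,y,z_0$ attaining equality in \eqref{eq:hyp}, named so that $(z_0|x)\ge(z_0|y)=t$. The function
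\[\varphi(p):=(p|x)-(p|y)=\half\big(h(x)-h(y)+d(p,y)-d(p,x)\big)\]
takes values in $\half\Z$ and changes by at most 1 along an edge. Moreover, $\varphi(z_0)\ge0\ge\varphi(y)$. Let $z$ be the first vertex with $\varphi(z)\le\half$ on a geodesic from $z_0$ to $y$. Then $\varphi(z)\ge0$, so $(z|y)\le(z|x)\le(z|y)+\half$. Since $z\in I(y,z_0)$, we have $(z|y)\ge(z_0|y)=t$, and \eqref{eq:hyp} gives $(z|y)\le t$.
\end{proof}

The following lemma locates $(z|u)$ without any knowledge of $z$.

\begin{lemma}\label{lm:window}
Let $(x,y,z)$ be a critical triplet, $u\in I(z,x)$, and $v\in I(z,y)$. Then $(z|u)$ is within $4\delta_w+\half$ of at least one of the numbers $h(u)$ and $(u|v)$.
\end{lemma}

\begin{proof}
Since $(z|u)\le h(u)$, we may assume that $(z|u)<h(u)-\delta_w$. Then
\[(u|x)=h(u)+(z|x)-(z|u)>(z|x)+\delta_w,\]
so \eqref{eq:hyp} forces $(z|u)\le(z|x)+\delta_w$. By Lemma \ref{lm:detour}, $(z|u)\ge(z|x)\ge t$ and $(z|v)\ge(z|y)\ge t$. Consequently,
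\[t\le(z|u)\le t+\delta_w+\half\qquad\text{and}\qquad(u|v)\ge t-\delta_w.\]
Two applications of Lemma \ref{lm:convex} give
\begin{align*}
(y|u)&\le\max\{(y|z),(y|x)\}+2\delta_w\le t+2\delta_w+\half,\\
(u|v)&\le\max\{(u|z),(u|y)\}+2\delta_w\le t+4\delta_w+\half.
\end{align*}
Thus $-4\delta_w-\half\le(z|u)-(u|v)\le2\delta_w+\half$.
\end{proof}

\section{Fast approximation}

In this section, we present three algorithms that estimate $\delta_w$, and therefore $\delta$. The first two are short. They also supply the coarse estimates from which the third one starts.

\subsection{Factor 4 for graphs and geodesic spaces}

Let $X$ be a graph, possibly infinite, or a geodesic space. For every $z\in X$ fix a geodesic $[w,z]$; these choices need not be consistent with each other. For $x,z\in X$, let $z_x$ be the point of $[w,z]$ with $h(z_x)=\lfloor(x|z)\rfloor$ in the case of a graph, and with $h(z_x)=(x|z)$ in the case of a geodesic space. Define the \emph{rooted detour} by
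\[\sigma:=\sup\{\ell(z_x,x): x,z\in X\}.\]

\begin{theorem}\label{th:detour}
The rooted detour has the following properties.
\begin{enumerate}[(1)]
\item In a graph, $\sigma\le\delta_w\le2\sigma+\half$, and hence $\delta\le4\sigma+1\le4\delta+1$. In a geodesic space, $\sigma\le\delta_w\le2\sigma$, and hence $\delta\le4\sigma\le4\delta$.
\item In a finite graph, with the geodesics taken from a BFS-tree rooted at $w$, $\sigma$ can be computed in $O(n^2)$ time from the distance matrix, and in $O(nm)$ time and $O(m)$ space from the adjacency lists.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $(z|z_x)=h(z_x)\le(x|z)$. By \eqref{eq:hyp}, $(x|z_x)\ge h(z_x)-\delta_w$, that is, $\ell(z_x,x)\le\delta_w$. Thus $\sigma\le\delta_w$.

Conversely, take any $x,y,z$, and let $v$ be the one of $z_x,z_y$ that is closer to $w$. Since $v\in I(w,z_x)$, Lemma \ref{lm:detour} gives $\ell(v,x)\le\ell(v,z_x)+\ell(z_x,x)\le\sigma$. Likewise, $\ell(v,y)\le\sigma$. Therefore
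\[(x|y)\ge(x|v)-\ell(v,y)=h(v)-\ell(v,x)-\ell(v,y)\ge h(v)-2\sigma.\]
In a geodesic space $h(v)$ equals $\min\{(x|z),(z|y)\}$, and in a graph it is smaller by at most $\half$. Together with Proposition \ref{prop:base}, this proves (1).

For (2), fix $x$ and traverse the BFS-tree depth first, keeping the path from $w$ to the current vertex $z$ in an array. From $h$ and the distances to $x$, we get $(x|z)$, $z_x$, and $\ell(z_x,x)$ in constant time. The distances to $x$ are either read from the matrix or found by one BFS.
\end{proof}

\begin{remark}
The rooted insize of \cite{CCDDMV} is $\rho=\max_{x,z}d(z_x,x_z)$. For the same BFS-tree, $\ell(z_x,x)\le\ell(z_x,x_z)+\ell(x_z,x)=\half d(z_x,x_z)$. Hence $4\sigma+1\le2\rho+1$, and the new estimate is at least as accurate as the old one on every input.
\end{remark}

\subsection{Factor 4 for arbitrary metric spaces}

In a general metric space the points $z_x$ need not exist. A different argument gives the same factor, and it removes the additive term.

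\begin{theorem}\label{th:metric}
Given the distance matrix of an $n$-point metric space, a number $\widehat\delta$ with $\delta\le\widehat\delta\le4\delta$ can be computed in $O(n^2\log n)$ time.
\end{theorem}

For a symmetric real matrix $M$ indexed by an $n$-element set $X$, let
\[\df(M):=\max_{x,y,z\in X}\big(\min\{M(x,z),M(z,y)\}-M(x,y)\big).\]
For the matrix of Gromov products this number is $\delta_w$. So the theorem follows from Proposition \ref{prop:base} and the next statement, by taking $\widehat\delta:=2\mu$.

\begin{proposition}\label{prop:matrix}
A number $\mu$ with $\df(M)\le\mu\le2\df(M)$ can be computed in $O(n^2\log n)$ time.
\end{proposition}

\begin{proof}
Each $x\in X$ has a list $L(x)$, initially equal to $X$. Let $L^+(x)$ and $L^-(x)$ consist of the $\lceil|L(x)|/2\rceil$ largest and the $\lceil|L(x)|/2\rceil$ smallest elements of $L(x)$, respectively. Here elements are compared by $M(x,\cdot)$, with ties broken by a fixed order. The two halves share at most the median, so $M(x,c)\ge M(x,z)$ whenever $c\in L^+(x)$ and $z\in L^-(x)$.

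Start with $\mu:=0$, and repeat the following round while some list is nonempty. A maximum over the empty set is $-\infty$.
\begin{enumerate}[(a)]
\item Choose $c\in X$ for which $C:=\{x: c\in L^+(x)\}$ is largest.
\item For all $z\in X$, compute $F(z):=\max_{x'\in C}\min\{M(c,x'),M(x',z)\}$.
\item For all $y\in X$, compute $H(y):=\max_{z\in L(y)}\min\{F(z),M(z,y)\}$.
\item For all $x\in C$ and $y\in X$, set $\mu:=\max\big\{\mu,\ \min\{M(x,c),H(y)\}-M(x,y)\big\}$.
\item For all $x\in C$, delete $L^-(x)$ from $L(x)$.
\end{enumerate}

We first show that $\mu\le2\df(M)$. If $t:=\min\{M(x,c),H(y)\}$ is finite in (d), then there is a sequence $x,c,x',z,y$ such that $M$ is at least $t$ on each consecutive pair. Hence $M(x,x')$ and $M(x',y)$ are at least $t-\df(M)$, and so $M(x,y)\ge t-2\df(M)$.

Next, take any $x,y,z$ and let $t:=\min\{M(x,z),M(z,y)\}$. Consider the first round in which $z$ is deleted from $L(x)$ or from $L(y)$. By symmetry, suppose that it is deleted from $L(x)$. In this round $x\in C$ and $M(x,c)\ge M(x,z)\ge t$, so $F(z)\ge t$. During (c) we still have $z\in L(y)$, so $H(y)\ge t$. After (d), $\mu\ge t-M(x,y)$. This shows that $\mu\ge\df(M)$ at the end.

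It remains to bound the time. By the choice of $c$,
\[\sum_y|L(y)|\le2\sum_y|L^+(y)|\le2n|C|.\]
Thus $C\ne\emptyset$, and steps (b)--(d) take $O(n|C|)$ time. We maintain a Boolean table of the relation $c\in L^+(x)$ and, for each $c$, the number of such $x$. Then (a) takes $O(n)$ time. With linear-time selection, step (e) and the updates of these data take $O(n|C|)$ time. Each $x$ belongs to $C$ in at most $1+\log_2n$ rounds, because its list loses at least half of its elements each time. The total time is therefore $O(n^2\log n)$.
\end{proof}

\subsection{Factor $2+\eps$ for graphs}

We now come to our main result.

\begin{theorem}\label{th:main}
Let $0<\eps\le1$ and let $k$ be an integer with $1\le k\le\log_2n$. Given the distance matrix of a graph $G$, a number $\widehat\delta$ with
\[\delta(G)\le\widehat\delta\le(2+\eps)\delta(G)+2\lfloor k/2\rfloor\]
can be computed in $O(k\eps^{-1}\min\{nm,n^{2+1/k}\})$ time.
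\end{theorem}

We derive it from the following proposition, in which $g$ is a rounding step.

\begin{proposition}\label{prop:core}
Suppose that we are given the distance matrix of $G=(V,E)$, a basepoint $w$, an integer $1\le k\le\log_2n$, a number $\Delta\ge\delta_w$, and a positive $g\in\half\Z$. Set
\[\eta:=\lfloor k/2\rfloor+k(g-\half)\qquad\text{and}\qquad W:=4\Delta+\eta+2,\]
and assume that $W=O(n)$. Then a number $\lambda$ with $\delta_w-\eta\le\lambda\le\delta_w$ can be computed in $O\big((W/g)\min\{nm,n^{2+1/k}\}\big)$ time.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Compute $\sigma$ by Theorem \ref{th:detour}, and apply the proposition with
\[\Delta:=2\sigma+\half\qquad\text{and}\qquad g:=\half\big(1+\lfloor\eps\sigma/k\rfloor\big).\]
Then $\eta\le\lfloor k/2\rfloor+\eps\sigma/2$ and $W=O(\sigma+k)=O(n)$. Since $g\ge\max\{\half,\eps\sigma/(2k)\}$, we have $W/g=O(k/\eps)$. Since $\sigma\le\delta_w$,
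\begin{equation}\label{eq:pointed}
\delta_w\le\lambda+\eta\le(1+\eps/2)\delta_w+\lfloor k/2\rfloor.
\end{equation}
By Proposition \ref{prop:base}, $\widehat\delta:=2(\lambda+\eta)$ has the required property.
\end{proof}

The rest of this subsection proves Proposition \ref{prop:core}. We begin with a version of the clustering of \cite{Kn}. We write $N[c]$ for the closed neighborhood of $c$.

\begin{lemma}\label{lm:cluster}
In $O(n^2)$ time one can partition $V$ into clusters and assign to each cluster $C$ a center $c\in V$ and a level in $\{0,\dots,k-1\}$ with the following properties, where $\lev(v)$ denotes the level of the cluster containing $v$:
\begin{enumerate}[(1)]
\item $C\subseteq N[c]$, and $C=\{c\}$ if $C$ has level $0$;
\item if $E_C$ is the set of edges having an end $v$ with $\lev(v)$ at most the level of $C$, then $\sum_C|E_C|\le\min\{nm,n^{2+1/k}\}$.
\end{enumerate}
\end{lemma}

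\begin{proof}
For $i=k-1,\dots,1$ proceed as follows. As long as some set $N[c]$ contains at least $n^{i/k}$ unclustered vertices, make these vertices a cluster of level $i$ with center $c$. At the end, turn each remaining vertex into a cluster of level 0, centered at itself. If we maintain the number of unclustered vertices in every $N[c]$, this takes $O(n^2)$ time.

Every vertex has fewer than $n^{(i+1)/k}$ neighbors of level at most $i$. This is trivial for $i=k-1$, and otherwise it is the stopping condition of stage $i+1$. A cluster $C$ of level $i$ has at least $n^{i/k}$ vertices, so $|E_C|\le n^{1+(i+1)/k}\le n^{1+1/k}|C|$. Summing this bound, or the bound $|E_C|\le m$, over all clusters gives (2).
\end{proof}

A \emph{record} is a quadruplet $(u,v,a,b)$ with $u,v\in V$ and $a,b\in\half\Z$. It is \emph{valid} if some vertex $z$, called a \emph{witness}, satisfies $(z|u)\ge a$ and $(z|v)\ge b$. The algorithm moves the vertices $u$ and $v$ of a record through the graph and never stores the witness.

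For a cluster $C$ with center $c$, define a directed graph $\Gamma_C$. Its nodes are the pairs $(v,\alpha)\in V\times g\Z$ such that $\alpha$ is within $W$ of $h(c)$ or within $W$ of $(c|v)$. Whenever $(v,\alpha)$ and $(v',\alpha)$ are nodes and $vv'\in E_C$, there is an arc of length $\ell(v,v')$ from $(v,\alpha)$ to $(v',\alpha)$.

The algorithm first creates the records $(u,v,(u|v),h(v))$ for all $u,v\in V$. It then processes the clusters in order of non-increasing level. For a cluster $C$ with center $c$, it performs three steps.
\begin{enumerate}[(a)]
\item For each node $(v,\alpha)$ of $\Gamma_C$, let $f(v,\alpha)$ be the largest $b$ among the existing records $(u,v,a,b)$ with $u\in C$ and $a-\ell(u,c)\ge\alpha$. It is $-\infty$ if there is no such record.
\item For each node $p$, compute $f^*(p):=\max_{p'}\big(f(p')-d_{\Gamma_C}(p',p)\big)$, where $p'$ ranges over all nodes.
\item For each $u\in C$ and each node $(v,\alpha)$ with $f^*(v,\alpha)>-\infty$, create the record
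\[\big(v,\ u,\ f^*(v,\alpha),\ \alpha-\ell(c,u)\big).\]
\end{enumerate}
Note that (c) exchanges the roles of the two vertices. The output $\lambda$ is the maximum of $\min\{a,b\}-(u|v)$ over all records $(u,v,a,b)$ created. Proposition \ref{prop:core} follows from the next three lemmas.

\begin{lemma}\label{lm:sound}
All records created are valid, and $\lambda\le\delta_w$.
\end{lemma}

\begin{proof}
The vertex $v$ is a witness for $(u,v,(u|v),h(v))$. Consider a record created in (c). There are an earlier record $(u',v',a,b)$ with $a-\ell(u',c)\ge\alpha$ and a path of length $b-f^*(v,\alpha)$ from $(v',\alpha)$ to $(v,\alpha)$ in $\Gamma_C$. By induction, the earlier record has a witness $z$. Lemma \ref{lm:detour}(3) gives $(z|c)\ge\alpha$, and then $(z|u)\ge\alpha-\ell(c,u)$. Applied along the path, it gives $(z|v)\ge f^*(v,\alpha)$. Thus $z$ is a witness for the new record. Finally, by \eqref{eq:hyp}, each valid record satisfies $\min\{a,b\}-(u|v)\le\delta_w$.
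\end{proof}

\begin{lemma}\label{lm:complete}
$\lambda\ge\delta_w-\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:critical}, there is a critical triplet $(x,y,z)$. Fix a geodesic from $z$ to $x$ and a geodesic from $z$ to $y$, both oriented away from $z$. Let $P_i$ denote the first one if $i$ is even, and the second one if $i$ is odd.

We define vertices $v_i\in P_i$, starting with $v_{-1}:=y$ and $v_0:=x$. Suppose that $v_i$ is defined for some $i\ge0$. If $P_{i+1}$ contains a vertex of level larger than $\lev(v_i)$, let $v_{i+1}$ be the last such vertex. Otherwise set $j:=i$ and $v_{j+1}:=z$, and stop. Then $\lev(v_0)<\dots<\lev(v_j)$, so $j\le k-1$. For $0\le i\le j$, let $C_i$ be the cluster of $v_i$ and let $c_i$ be its center.

\begin{claim}\label{cl:path}
For $0\le i\le j$, the vertex $v_{i+1}$ precedes or equals $v_{i-1}$ on $P_{i+1}$, and all edges of $P_{i+1}$ between them belong to $E_{C_i}$.
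\end{claim}

\begin{proof}
If $i\le1$, then $v_{i-1}$ is the last vertex of $P_{i+1}$. If $i=j$, then $v_{i+1}$ is its first vertex. In the remaining cases $\lev(v_{i+1})>\lev(v_{i-2})$, and $v_{i-1}$ is the last vertex of $P_{i-1}=P_{i+1}$ whose level exceeds $\lev(v_{i-2})$. This proves the first assertion. The second holds because all vertices strictly after $v_{i+1}$ have level at most $\lev(v_i)$.
\end{proof}

Set $\eta_{j+1}:=\eta_{j+2}:=0$, and for $i=j,\dots,0$ set
\[\eta_i:=\eta_{i+2}+d(v_i,c_i)+g-\half.\]
We have $d(v_i,c_i)\le1$, and $d(v_i,c_i)=0$ if $\lev(v_i)=0$. The indices $i\in\{0,\dots,j\}$ with $\lev(v_i)>0$ are consecutive and there are at most $k-1$ of them. So at most $\lfloor k/2\rfloor$ of them have a given parity. Hence $0\le\eta_i\le\eta$ for all $i$.

\begin{claim}\label{cl:record}
For each $i=j,j-1,\dots,-1$, the algorithm creates a record $(v_i,v_{i+1},a,b)$ with
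\[a\ge(z|v_i)-\eta_{i+2}\qquad\text{and}\qquad b\ge(z|v_{i+1})-\eta_{i+1}.\]
If $i\ge0$, such a record exists before $C_i$ is processed.
\end{claim}

\begin{proof}
For $i=j$, take the initial record $(v_j,z,(v_j|z),h(z))$. Assume the claim for some $i\ge0$, and consider the processing of $C_i$. Write $u:=v_i$ and $c:=c_i$. Let $\alpha$ be the largest multiple of $g$ not exceeding $(z|u)-\eta_{i+2}-\ell(u,c)$. As the latter number is in $\half\Z$, the rounding loses at most $g-\half$. Since $\ell(u,c)+\ell(c,u)=d(u,c)$, we get
\begin{equation}\label{eq:alpha}
\alpha-\ell(c,u)\ge(z|u)-\eta_i.
\end{equation}
In particular, $(z|u)-\eta\le\alpha\le(z|u)$.

Let $v$ be any vertex of $P_{i+1}$. By Lemma \ref{lm:window}, with $x$ and $y$ exchanged if $i$ is odd, $\alpha$ is within $4\delta_w+\half+\eta$ of $h(u)$ or of $(u|v)$. Replacing $u$ by $c$ changes each of these two numbers by at most 1. By the choice of $W$, the pair $(v,\alpha)$ is a node of $\Gamma_{C_i}$.

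Together with Claim \ref{cl:path}, this shows that the part of $P_{i+1}$ from $v_{i+1}$ to $v_{i-1}$ gives a path from $(v_{i+1},\alpha)$ to $(v_{i-1},\alpha)$ in $\Gamma_{C_i}$. By the equality case of Lemma \ref{lm:detour}(3), its length is $(z|v_{i+1})-(z|v_{i-1})$. The record provided by the induction hypothesis satisfies $a-\ell(u,c)\ge\alpha$. Hence $f(v_{i+1},\alpha)\ge(z|v_{i+1})-\eta_{i+1}$, and consequently
\[f^*(v_{i-1},\alpha)\ge(z|v_{i-1})-\eta_{i+1}.\]
Step (c) creates the record $\big(v_{i-1},v_i,f^*(v_{i-1},\alpha),\alpha-\ell(c,u)\big)$. By the last inequality and \eqref{eq:alpha}, it satisfies the two bounds required for $i-1$. If $i\ge1$, then $C_{i-1}$ has a smaller level than $C_i$, so it is processed later.
\end{proof}

For $i=-1$, Claim \ref{cl:record} gives a record $(y,x,a,b)$ with
\[\min\{a,b\}\ge\min\{(z|y),(z|x)\}-\eta\ge(x|y)+\delta_w-\eta.\]
This proves the lemma.
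\end{proof}

\begin{lemma}\label{lm:time}
The algorithm runs in $O\big((W/g)\min\{nm,n^{2+1/k}\}\big)$ time.
\end{lemma}

\begin{proof}
Let $K:=W/g\ge1$. For fixed $C$ and $v$, the values $\alpha$ for which $(v,\alpha)$ is a node are the multiples of $g$ in two explicit intervals. There are $O(K)$ of them, and they can be indexed in constant time. If the edges are sorted once by the smaller level of their ends, then each $E_C$ is a prefix of the sorted list. Thus $\Gamma_C$ can be built in $O(K(n+|E_C|))$ time.

Store the records by their first vertex. For each ordered pair of vertices, $O(K)$ records are created during the whole execution. In step (a), assign each record $(u,v,a,b)$ with $u\in C$ to the node $(v,\alpha)$ with the largest $\alpha\le a-\ell(u,c)$, if there is one. Then, for each $v$, take running maxima in order of decreasing $\alpha$. In this way (a) takes $O(Kn|C|)$ time, and so does (c).

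Step (b) is a single run of Dijkstra's algorithm with the initial labels $-f$. The last coordinate of any record is at least $-W-1$ by construction, and at most $n$ by validity. The arc lengths belong to $\{0,\half,1\}$, and a simple path of $\Gamma_C$ has fewer than $n$ arcs. So all finite labels are elements of $\half\Z$ in an interval of length $O(n)$. With one bucket per value, (b) takes $O(K(n+|E_C|))$ time.

The total, including the computation of $\lambda$, is $O\big(K(n^2+\sum_C|E_C|)\big)$. We conclude by Lemma \ref{lm:cluster} and the inequality $m\ge n-1$.
\end{proof}

\subsection{Approximation without the distance matrix}

On dense graphs, computing the distance matrix may cost more than running the algorithm of Theorem \ref{th:main}. Approximate distances are sufficient, however. Dor, Halperin, and Zwick \cite{DHZ} proved that, for $2\le k\le\log_2n$, integers $\widehat d(u,v)$ with
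\[d(u,v)\le\widehat d(u,v)\le d(u,v)+2(k-1)\]
can be computed for all pairs $u,v$ in $\widetilde O(n^{2-1/k}m^{1/k})$ time, which is $\widetilde O(n^{2+1/k})$.

\begin{proposition}\label{prop:lists}
Let $0<\eps\le1$ and let $k$ be an integer with $2\le k\le\log_2n$. From the adjacency lists of $G$, a number $\widehat\delta$ with $\delta(G)\le\widehat\delta\le(2+\eps)\delta(G)+7k$ can be computed in $\widetilde O(\eps^{-1}n^{2+1/k})$ time.
\end{proposition}

\begin{proof}
Compute $h$ by a BFS. Compute $\widehat d$ as above, and make it symmetric by taking minima. Let $e:=k-1$ and $M(u,v):=\half(h(u)+h(v)-\widehat d(u,v))$. Then $(u|v)-e\le M(u,v)\le(u|v)$, so $\df(M)$ is within $e$ of $\delta_w$. With $\mu$ from Proposition \ref{prop:matrix}, the number $\Delta:=\mu+e$ satisfies $\delta_w\le\Delta\le2\delta_w+3e$. Set $g:=\half(1+\lfloor\eps\Delta/(2k)\rfloor)$. Then
\[\eta\le k/2+\eps\Delta/4\le k/2+\eps\delta_w/2+e.\]

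Run the algorithm of Proposition \ref{prop:core} with $W$ increased by $2e$. Use $M$ in place of the Gromov product in the initial records, in the definition of the nodes, and in the definition of $\lambda$. The algorithm evaluates $\ell$ only on pairs of equal or adjacent vertices, where it is known exactly. We still have $W=O(n)$ and $W/g=O(k/\eps)$, so Lemma \ref{lm:time} gives the running time.

Since $M(u,v)\le(u|v)$, all records remain valid. Hence $\lambda\le\delta_w+e$. In the proof of Lemma \ref{lm:complete}, increase every $\eta_i$ by $e$, including $\eta_{j+1}$ and $\eta_{j+2}$. The base case of Claim \ref{cl:record} then holds, and the recurrence for $\eta_i$ is unchanged. In the induction step, $\alpha$ is within $\eta+e$ of $(z|u)$, and $M(c,v)$ is within $e$ of $(c|v)$. So the larger value of $W$ again makes $(v,\alpha)$ a node, and the rest of the step applies as before. We obtain $\lambda\ge\delta_w-\eta-e$. Thus $\widehat\delta:=2(\lambda+\eta+e)$ satisfies
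\[\delta\le2\delta_w\le\widehat\delta\le2\delta_w+2\eta+4e\le(2+\eps)\delta+7k.\qedhere\]
\end{proof}

\section{Exact computation and hardness}

\subsection{Exact computation in sparse graphs}

With one level and no rounding, the algorithm of Proposition \ref{prop:core} makes no error.

\begin{theorem}\label{th:exact}
Let $G$ be a graph given by its adjacency lists, and let $0<\eps\le1$.
\begin{enumerate}[(1)]
\item For any basepoint $w$, $\delta_w(G)$ can be computed in $O((\delta_w(G)+1)nm)$ time.
\item $\delta(G)$ can be computed in $O((\delta(G)+1)n^2m)$ time.
\item With no additive term, $\delta(G)$ can be approximated within a factor $2+\eps$ in $O(\eps^{-1}nm)$ time, and within a factor $1+\eps$ in $O(\eps^{-1}n^2m)$ time.
\end{enumerate}
\end{theorem}

\begin{proof}
Compute the distance matrix in $O(nm)$ time. For (1), apply Proposition \ref{prop:core} with $k=1$, $g=\half$, and $\Delta=2\sigma+\half$. Then $\eta=0$ and $W=8\sigma+4\le8\delta_w+4$. Taking the maximum over all basepoints gives (2). The first part of (3) is Theorem \ref{th:main} with $k=1$. For the second part, take the maximum over all basepoints of the estimates \eqref{eq:pointed} with $k=1$.
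\end{proof}

\subsection{Approximating pointed hyperbolicity in metric spaces is hard}

By \eqref{eq:pointed}, the pointed hyperbolicity of a graph can be approximated in almost quadratic time within any factor larger than 1, up to an additive constant. For general metric spaces, Proposition \ref{prop:matrix} gives only the factor 2. We show that any smaller factor is as hard as {\sc Triangle Detection}. For the exact value of $\delta_w$, a related reduction from the $(\max,\min)$-product was given in \cite{FIV}.

\begin{proposition}\label{prop:hard}
From an $n$-vertex graph $H$, one can construct in $O(n^2)$ time a metric space with $3n+1$ points and a basepoint $w$ such that $\delta_w=1$ if $H$ contains a triangle, and $\delta_w\le\half$ otherwise.
\end{proposition}

\begin{proof}
Take three copies $V_1,V_2,V_3$ of the vertex set of $H$, and a point $w$ at distance 4 from all other points. For every ordered pair $(p,q)$ of adjacent vertices of $H$, set $d(p_1,q_2):=4$ and $d(p_1,q_3):=d(p_2,q_3):=2$. All other pairs of distinct points are at distance 3. This is a metric, since all nonzero distances lie in $[2,4]$.

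The quantity $\min\{(x|z),(z|y)\}-(x|y)$ is at most 0 if two of the points $w,x,y,z$ coincide. Otherwise it equals $\half(d(x,y)-\max\{d(x,z),d(z,y)\})$. This is 1 if $d(x,y)=4$ and $d(x,z)=d(z,y)=2$, and it is at most $\half$ in all other cases. The value 1 occurs exactly when one of $x,y$ is in $V_1$, the other is in $V_2$, $z$ is in $V_3$, and the three corresponding vertices form a triangle of $H$.
\end{proof}

Since the metric can be rescaled, allowing an additive constant does not make this problem easier. Proposition \ref{prop:hard} concerns $\delta_w$ only. It leaves open whether $\delta$ can be approximated within a factor smaller than 4 in $\widetilde O(n^2)$ time in all metric spaces.

\end{document}
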